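\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\law}{\stackrel{\textnormal{law}}{=}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\large\textbf{A RAY-KNIGHT IDENTITY IN LAW FOR $\nabla\phi$ INTERFACE MODELS AND RIGIDITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a self-interacting walk with explicit local rates whose occupation times satisfy the second Ray-Knight identity for a non-Gaussian gradient field, in law and with signs. On finite graphs this works for every even $C^2$ potential that is non-decreasing on $[0,\infty)$, and monotonicity is necessary. On $\Z^d$, $d\ge3$, we obtain a single cloud of bi-infinite trajectories for which the identity holds at all levels, without assuming convexity. This improves on a theorem of Deuschel and Rodriguez, in which the potential is uniformly convex and the cloud changes with the test function. We also prove that no such cloud can be independent of the field, or Poissonian at all levels, unless the potential is quadratic.
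\end{abstract}

\section{Introduction}

The theorems of Ray \cite{Ray} and Knight \cite{Kn} and the random walk representations of \cite{BFS,Dy} gave rise to a family of identities between occupation times and squares of Gaussian fields. Among the most useful is the generalized second Ray-Knight theorem \cite{EKMRS}. Its infinite-volume form, due to Sznitman \cite{Sz12}, reads
\begin{equation}\label{e:RK}
\big(\tfrac12\varphi_x^2+\cL^u_x\big)_{x}\ \law\ \big(\tfrac12(\varphi_x+\sqrt{2u})^2\big)_{x},
\end{equation}
where $\varphi$ is the Gaussian free field on $\Z^d$, $d\geq3$, and $\cL^u$ is the occupation field of an independent random interlacement \cite{Sz10} at level $u$. Lupu \cite{Lu} showed how to include the signs of the field, see also \cite{LST}. Versions for hyperbolic and spherical spins can be found in \cite{BHS}.

This article determines in what form \eqref{e:RK} survives for a gradient field with a non-quadratic interaction. The main results are Theorems~\ref{T:finite}, \ref{T:main} and~\ref{T:rigid}. Let $d\ge3$ and consider the formal Hamiltonian $\sum U(\varphi_x-\varphi_y)$, the sum being over the edges of $\Z^d$. We assume that, for some $c_1,c_2>0$ and $p\ge0$,
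\begin{equation}\label{e:U}
U\in C^2(\R)\text{ is even and }\ c_1\le U'(t)/t\le c_2(1+|t|)^p\ \text{ for }t\ne0.
\end{equation}
Such a potential need not be convex. Let $\mu_n$ be the Gibbs measure on the torus $(\Z/N_n\Z)^d$ with an additional mass term $\frac{\varepsilon_n}2\sum_x\varphi_x^2$, and let
\begin{equation}\label{e:mu}
\mu=\lim_n\mu_n,\qquad\text{where }\varepsilon_n\to0,\quad \varepsilon_nN_n^d\to\infty .
\end{equation}
The weak limit exists along subsequences (Lemma~\ref{L:mu}), and we fix any such limit. By a diagonal argument, this covers the measures obtained by letting first the volume diverge and then the mass vanish.

The closest earlier result is due to Deuschel and Rodriguez \cite[Theorem 4.3]{DR}. They work under the stronger assumption that
\begin{equation}\label{e:convex}
U\in C^{2,\alpha}(\R)\text{ is even and }c_1\le U''\le c_2 .
\end{equation}
For each finitely supported $V:\Z^d\to\R$ with sufficiently small positive part, they construct the law $\P_u^V$ of a Poisson cloud of Helffer-Sj\"ostrand walks whose occupation field $\cL$ satisfies
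\begin{equation}\label{e:DR}
\E_u^V\otimes E_\mu\big[e^{\langle V,\,\cL+\frac12\varphi^2\rangle}\big]=E_\mu\big[e^{\frac12\langle V,(\varphi+\sqrt{2u})^2\rangle}\big].
\end{equation}
The cloud depends on the test function $V$. As pointed out in \cite[Remark 4.4]{DR}, this prevents one from reading \eqref{e:DR} as an identity in law. In particular it provides no coupling of the field with a cloud. If $e^{-U}$ is a mixture of centered Gaussian densities, as in \cite{BS}, one can condition on the conductances and apply the Gaussian theorem. We are not aware of an identity in law beyond that case.

Our first result, Theorem~\ref{T:finite}, concerns a finite graph with a boundary vertex. We start from $\varphi$ and its Edwards-Sokal edges, and run a walk which adds its local time to $\frac12\varphi^2$ and opens edges as it goes. The rates across an edge, given in \eqref{e:rates}, depend only on the state of that edge and on the current heights at its endpoints. When the local time at the boundary reaches $u$, the field has the law of $\varphi+\sqrt{2u}$. This holds for all even $C^2$ potentials that are non-decreasing on $[0,\infty)$, and without monotonicity no walk has this property even on a single edge. For quadratic $U$, our walk is the simple random walk.

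Our second result, Theorem~\ref{T:main}, is the counterpart on $\Z^d$. Under \eqref{e:U}, there is one translation invariant coupling of $\varphi\sim\mu$ with a cloud of labelled bi-infinite trajectories such that \eqref{e:RK}, together with its signed version, holds for all $u>0$. Thus \eqref{e:DR} holds for all finitely supported $V$, with one and the same measure on the left-hand side. As a consequence, under \eqref{e:convex} the fluctuations of the occupation field converge to the continuum free field in every dimension $d\ge3$ (Corollary~\ref{C:fluct}).

One would like the cloud to be Poissonian and independent of $\varphi$, as it is for the free field. Our third result, Theorem~\ref{T:rigid}, shows that each of these two properties has to be given up. Under \eqref{e:U}, if \eqref{e:RK} holds for a single $u>0$ with \emph{any} field $\cL^u$ independent of $\varphi$, then $U$ is quadratic. The same is true if \eqref{e:RK} holds for arbitrarily large $u$ with $\cL^u$ the occupation field of a Poisson cloud, however it is coupled to $\varphi$. In particular, for non-quadratic $U$ the law $\P^V_u$ in \eqref{e:DR} cannot be replaced by a law that does not depend on $V$.

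Several ingredients come from earlier work. The Edwards-Sokal coupling \cite{ES} for monotone potentials is the one discussed by Cohen-Alloro and Peled \cite{CP}. For the free field, the picture of a walk enlarging the Edwards-Sokal clusters is that of Lupu, Sabot and Tarr\`es \cite{LST}. The view of isomorphism theorems as consequences of shift symmetry is developed in \cite{BHS}, and compensating a deterministic push edge by edge is the principle of event-chain Monte Carlo \cite{MKK}. The new point in Theorem~\ref{T:finite} is that, for any monotone potential, this compensation can be achieved with non-negative local rates which do not see the signs (Lemma~\ref{L:balance}). The proof of Theorem~\ref{T:rigid} is of a different nature. An entropy estimate shows that adding $n$ independent copies of $\cL^u$ to $\frac12\varphi^2$ preserves the Gibbs property, and the central limit theorem then produces a Gaussian vector with that property.

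Section~\ref{S:prelim} collects facts about $\mu$ and its sign clusters. Section~\ref{S:walk} introduces the walk and treats finite graphs. Section~\ref{S:iso} passes to infinite volume, and Section~\ref{S:rigid} proves rigidity. Constants $C$ may change from line to line and depend on $d$ and $U$. We write $B_N=[-N,N]^d\cap\Z^d$, $\langle\cdot,\cdot\rangle$ for the $\ell^2$ inner product, and $g$ for the Green's function of simple random walk.

\section{Preliminaries and sign clusters}\label{S:prelim}

Let $G$ be a finite connected graph with vertex set $\overline\Lambda=\Lambda\cup\{*\}$. Each edge $e$ carries a potential $U_e$, and we assume that
\begin{equation}\label{e:mono}
\begin{split}
&U_e\in C^2(\R)\text{ is even and non-decreasing on }[0,\infty),\\
&Z=\int\prod_{e=\{x,y\}}e^{-U_e(\varphi_x-\varphi_y)}\prod_{x\in\Lambda}d\varphi_x<\infty,\quad\text{where }\varphi_*=0 .
\end{split}
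\end{equation}
Let $\mu_G$ be the corresponding probability measure. For $r\in[0,\infty)^{\overline\Lambda}$ and $e=\{x,y\}$, set
\[
A_e(r)=e^{-U_e(r_x-r_y)},\qquad B_e(r)=e^{-U_e(r_x+r_y)} .
\]
Then $0<B_e\le A_e$, with equality if $r_xr_y=0$. For $a\ge0$, let $Q_a^G$ be the law of the following pair $(\psi,\omega)$. The field is $\psi=\varphi+a$ with $\varphi\sim\mu_G$. Given $\psi$, each edge $e=\{x,y\}$ belongs to $\omega$ independently with probability
\begin{equation}\label{e:ES}
1\{\psi_x\psi_y>0\}\,\big(1-B_e(|\psi|)/A_e(|\psi|)\big),
\end{equation}
which is a continuous function of $\psi$. Edges in $\omega$ are called open. Clusters and the symbol $\lra$ refer to open edges, and $n(\omega)$ is the number of clusters not containing $*$. We also write $Q_a^G[\,\cdot\,]$ for expectations.

\begin{lem}\label{L:ES}
Under $Q^G_a$, the pair $((|\psi_x|)_{x\in\Lambda},\omega)$ has density
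\begin{equation}\label{e:w}
w(r,\omega)=Z^{-1}\,2^{n(\omega)}\prod_{e\in\omega}(A_e-B_e)\prod_{e\notin\omega}B_e,\qquad\text{evaluated at }r_*=a .
\end{equation}
Given this pair, $\psi\geq 0$ on the cluster of $*$, and the other clusters carry independent uniform signs.
\end{lem}

\begin{proof}
Write $\psi=\sigma r$ with $\sigma_*=1$. The edge $e$ contributes $A_e$ to the density of $\psi$ if $\sigma_x=\sigma_y$, and $B_e$ otherwise. Hence $(r,\sigma,\omega)$ has density $Z^{-1}\prod_{e\in\omega}(A_e-B_e)1\{\sigma_x=\sigma_y\}\prod_{e\notin\omega}B_e$. Both claims follow.
\end{proof}

For the rest of this section we assume \eqref{e:U}. Let $G_n$ be the torus $(\Z/N_n\Z)^d$ with potential $U$ on its edges, together with a vertex $*$ joined to every site by an edge with potential $\varepsilon_nt^2/2$. Then $\mu_n=\mu_{G_n}$. Objects on the torus are extended periodically to $\Z^d$. The use of the Gaussian correlation inequality in the next proof follows Sellke \cite{Se}; see \cite{BCS} for related bounds.

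\begin{lem}\label{L:mu}
All moments of $\varphi_0$ under $\mu_n$ are bounded uniformly in $n$. Any subsequential limit $\mu$ is a Gibbs measure for $U$, invariant under translations and under $\varphi\mapsto-\varphi$. For finitely supported $V$, the variable $|\langle V,\varphi\rangle|$ is stochastically dominated under $\mu$ by the modulus of a centered Gaussian variable with variance $C\langle V,gV\rangle$.
\end{lem}

\begin{proof}
Let $\mu_n'$ be the Gaussian measure defined like $\mu_n$ with $c_1t^2/2$ in place of $U$. Since $U(t)-c_1t^2/2$ is even and non-decreasing on $[0,\infty)$, the density $d\mu_n/d\mu'_n$ is a mixture of indicators of symmetric convex sets. Royen's theorem \cite{Ro} states that any two such sets are non-negatively correlated under a centered Gaussian measure. Hence $\mu_n(|\langle V,\varphi\rangle|\le s)\ge\mu_n'(|\langle V,\varphi\rangle|\le s)$ for all $s$. Because $d\ge3$ and $\varepsilon_nN_n^d\to\infty$, the covariances of $\mu_n'$ converge to a multiple of $g$. This gives the moment bounds and the domination. The invariances pass to the limit. So do the DLR equations, since the finite-volume kernels are jointly continuous in the boundary condition and the mass.
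\end{proof}

Let $Q_a$ be the law of $(\psi,\omega)$ on $\Z^d$, where $\psi=\varphi+a$, $\varphi\sim\mu$, and $\omega$ is sampled according to \eqref{e:ES}. By continuity of \eqref{e:ES}, it is the weak limit of $Q_a^{G_n}$ with the edges at $*$ ignored, and it is weakly continuous in $a$. The ignored edges satisfy
\begin{equation}\label{e:ghost}
Q_a^{G_n}\big[\{x,*\}\in\omega\big]\le2\varepsilon_na\,Q_a^{G_n}[|\psi_x|]\longrightarrow0 .
\end{equation}
Part (ii) below is proved by the argument Lupu \cite{Lu} used for the free field.

\begin{lem}\label{L:finite}
\textnormal{(i)} For $a\geq0$ and finite $K\subset\Z^d$, the restriction of $Q_a$ to the event that $K$ is a cluster is invariant under changing the sign of $\psi$ on $K$.

\textnormal{(ii)} Under $Q_0$, all clusters are a.s.\ finite.
\end{lem}

\begin{proof}
The event in (i) depends on finitely many edges, so (i) follows from Lemma~\ref{L:ES} and \eqref{e:ghost}.

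By \eqref{e:w}, under $Q_0^{G_n}$ an edge $e$ is open with conditional probability at least $(A_e-B_e)/(A_e+B_e)$, given $|\psi|$ and the other edges. Testing against non-negative bounded continuous local functions gives the same bound under $Q_0$. The bound is a.s.\ positive, because $U$ is strictly increasing on $[0,\infty)$ and $\mu(\varphi_0=0)=0$. Thus $\omega$ is translation invariant and insertion tolerant. Such a percolation on $\Z^d$ has at most one infinite cluster \cite{GKN}. If $x$ and $y$ are not connected, one of their clusters is therefore finite, and (i) gives $Q_0[\psi_x\psi_y]=Q_0[|\psi_x\psi_y|;x\lra y]$. Using uniqueness again,
\[
E_\mu\Big[\Big(\sum_{x\in B_N}\varphi_x\Big)^2\Big]\ge Q_0\Big[\Big(\sum_{x\in B_N}|\psi_x|1\{x\lra\infty\}\Big)^2\Big]\ge|B_N|^2\,Q_0[|\psi_0|;0\lra\infty]^2 .
\]
The left-hand side is $O(N^{d+2})$ by Lemma~\ref{L:mu}. As $d\ge3$, (ii) follows.
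\end{proof}

\section{A self-interacting walk and its occupation measure}\label{S:walk}

We return to a finite graph $G$ satisfying \eqref{e:mono}. Let $\kappa_e(t)=U_e'(t)/t$, with $\kappa_e(0)=U_e''(0)$. This function is continuous, even and non-negative. For $e=\{x,y\}$, define the functions of $(r_x,r_y)$
\begin{equation}\label{e:kq}
k_e=\kappa_e(r_x+r_y),\qquad D_e=\kappa_e(r_x-r_y)A_e-k_eB_e,\qquad q_e=\frac{D_e}{A_e-B_e},
\end{equation}
with $q_e=0$ if $A_e=B_e$. All three are symmetric in $x$ and $y$. Superscripts $\pm$ denote positive and negative parts.

Sample $(\varphi,\omega_0)$ from $Q_0^G$ and let $X_0=*$. The edges at $*$ are initially closed. We define a Markov process $(X_t,\omega_t,r_t)$ in which
\[
r_t(z)=\sqrt{\varphi_z^2+2\ell_t(z)},\qquad\ell_t(z)=\int_0^t1\{X_s=z\}\,ds,\qquad z\in\overline\Lambda .
\]
In the state $(x,\omega,r)$, each edge $e=\{x,y\}$ at $x$ gives rise to the following transitions:
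\begin{equation}\label{e:rates}
\begin{array}{lll}
e\text{ closed:}&e\text{ opens and the walk jumps to }y&\text{at rate }k_e,\\[2pt]
e\text{ closed:}&e\text{ opens and the walk stays at }x&\text{at rate }k_e\,r_y/r_x,\\[2pt]
e\text{ open:}&\text{the walk jumps to }y&\text{at rate }q_e^++q_e^-\,r_y/r_x .
\end{array}
\end{equation}
The singularity at time $0$, caused by $r_t(*)=\sqrt{2t}$, is integrable. Let
\[
\tau_u=\inf\{t:\ell_t(*)>u\},\qquad
\psi_t(z)=\begin{cases}r_t(z)&\text{if }z\lra *\text{ in }\omega_t,\\ \varphi_z&\text{otherwise.}\end{cases}
\]
The walk never leaves the cluster of $*$, so $|\psi_t|=r_t$. For the same reason,
\begin{equation}\label{e:cluster}
\text{$z\in\Lambda$ is connected to $*$ in $\omega_t$ iff its $\omega_0$-cluster is incident to an edge of $\omega_t\setminus\omega_0$.}
\end{equation}

\begin{thm}[Finite graphs]\label{T:finite}
Assume \eqref{e:mono}. Almost surely the process does not explode and all $\tau_u$ are finite. For every $u\ge0$, the pair $(\psi_{\tau_u},\omega_{\tau_u})$ has law $Q^G_{\sqrt{2u}}$. In particular,
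\begin{equation}\label{e:RKfinite}
\big(\tfrac12\varphi_x^2+\ell_{\tau_u}(x)\big)_{x\in\Lambda}\ \law\ \big(\tfrac12(\varphi_x+\sqrt{2u})^2\big)_{x\in\Lambda}.
\end{equation}
Conversely, let $G$ be a single edge carrying an even continuous potential $U$ with $\int e^{-U}<\infty$. If \eqref{e:RKfinite} holds for all $u\geq0$ with some process non-decreasing in $u$ in place of $\ell_{\tau_u}$, then $U$ is non-decreasing on $[0,\infty)$.
\end{thm}

\begin{rmk}\label{R:gauss}
If $U_e(t)=\beta_et^2/2$ with $\beta_e>0$, then $k_e=q_e=\beta_e$ whenever $r_xr_y>0$. When this holds on all edges, $X$ is the random walk with conductances $\beta_e$ and is independent of $\varphi$. Theorem~\ref{T:finite} is then the theorem of \cite{EKMRS}, in the signed form of \cite{Lu,LST}.
\end{rmk}

For the proof we use the clock $\theta=|r_t|_1-|r_0|_1$, where $|r|_1=\sum_zr_z$. Thus $d\theta=dt/r_t(X_t)$, and the two clocks diverge together. In the new clock the height at the position of the walk grows at unit speed, and the rates \eqref{e:rates} become
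\begin{equation}\label{e:rates2}
r_xk_e,\qquad r_yk_e,\qquad r_xq_e^++r_yq_e^- .
\end{equation}
For a state $\xi=(x,\omega,r)$, in which $r_*$ is now a variable like the others, let
\[
m(\xi)=1\{x\lra *\text{ in }\omega\}\,w(r,\omega).
\]
We write $d\xi$ for counting measure in $(x,\omega)$ times Lebesgue measure on $(0,\infty)^{\overline\Lambda}$. The \emph{flux} of a transition is its rate \eqref{e:rates2} multiplied by the value of $m$ at the state of departure. Let $I(\xi)$ be the total flux into $\xi$, and $\lambda(\xi)$ the total rate out of $\xi$.

\begin{lem}[Balance identity]\label{L:balance}
For $r\in(0,\infty)^{\overline\Lambda}$ and $\xi=(x,\omega,r)$,
\begin{equation}\label{e:balance}
\partial_{r_x}m(\xi)=I(\xi)-\lambda(\xi)m(\xi).
\end{equation}
Moreover $I$ is continuous, bounded on bounded sets, and vanishes wherever $m$ does.
\end{lem}

\begin{proof}
By the product rule, the left-hand side is a sum over the edges $e=\{x,y\}$ at $x$. Each transition into or out of $\xi$ is also attached to one such edge. We match the terms edge by edge, and drop the index $e$.

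First suppose that $A=B$. Then $U_e$ is constant on the non-degenerate interval $[|r_x-r_y|,r_x+r_y]$, so $\kappa$ vanishes at both endpoints, and $k=D=0$. Hence $(A-B)q=D$ in all cases.

Fix $\omega'\not\ni e$ and let $\omega''=\omega'\cup\{e\}$. Let $R$ be the expression \eqref{e:w} for $w(r,\omega'')$ with the factor $A-B$ removed. Set
\[
i_z=1\{z\lra *\text{ in }\omega'\},\qquad\iota=i_x\vee i_y,\qquad j_x=i_x(2-i_y),\qquad j_y=i_y(2-i_x).
\]
Opening $e$ leaves $n(\cdot)$ unchanged if $i_x=i_y=1$, and lowers it by one if $i_x\ne i_y$. Therefore, for $z\in\{x,y\}$,
\begin{equation}\label{e:four}
m(z,\omega',r)=j_zRB,\qquad m(z,\omega'',r)=\iota R(A-B),\qquad j_x+j_y=2\iota .
\end{equation}
Note also that $\partial_{r_x}B=-(r_x+r_y)kB$ and $\partial_{r_x}A=(r_y-r_x)\kappa(r_x-r_y)A$.

No transition attached to $e$ enters $(x,\omega',r)$. The flux leaving it is $j_xRB(r_x+r_y)k=-j_xR\,\partial_{r_x}B$, as required.

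The state $(x,\omega'',r)$ receives $j_xRB\,r_yk$ from $(x,\omega',r)$ and $j_yRB\,r_yk$ from $(y,\omega',r)$. It also receives $\iota R(r_yD^++r_xD^-)$ from $(y,\omega'',r)$, and sends back $\iota R(r_xD^++r_yD^-)$. By \eqref{e:four} and \eqref{e:kq}, the net gain is
\[
\iota R\big[2r_ykB+(r_y-r_x)D\big]=\iota R\big[(r_y-r_x)\kappa(r_x-r_y)A+(r_x+r_y)kB\big]=\iota R\,\partial_{r_x}(A-B).
\]
This proves \eqref{e:balance}. The flux entering $(x,\omega'',r)$ through $e$ is $\iota R(2r_ykB+r_yD^++r_xD^-)$. It is continuous on $[0,\infty)^{\overline\Lambda}$ and vanishes if $\iota R=0$ or $A=B$, which gives the remaining claims.
\end{proof}

\begin{proposition}[Occupation measure]\label{P:occ}
The process does not explode. Writing $\xi_\theta$ for its state in the clock $\theta$, one has for all measurable $F\ge0$
\begin{equation}\label{e:occ}
E\Big[\int_0^\infty F(\xi_\theta)\,d\theta\Big]=\int F(\xi)\,m(\xi)\,d\xi .
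\end{equation}
\end{proposition}

\begin{proof}
Fix $x$, $\omega$ and $r_z>0$ for $z\ne x$, and regard $m,I,\lambda$ as functions of $s=r_x>0$. Let $(\alpha,\beta)$ be a component of $\{m>0\}$. On this interval $\lambda$ is continuous, and \eqref{e:balance} gives
\begin{equation}\label{e:duhamel}
m(s)=m(s_0)e^{-\int_{s_0}^s\lambda}+\int_{s_0}^sI(v)e^{-\int_v^s\lambda}\,dv,\qquad\alpha<s_0<s<\beta .
\end{equation}
If $\beta<\infty$ then $m(\beta)=0$, so $\int_{s_0}^\beta\lambda=\infty$ and a transition occurs before $\beta$ is reached. By the last claim of Lemma~\ref{L:balance}, transitions do not lead out of $\{m>0\}$ either. Thus the process stays in $\{m>0\}$.

Now let $s_0\downarrow\alpha$. If $\alpha>0$, then $m(\alpha)=0$. If $\alpha=0$ and $x\ne *$, then $x$ is incident to an open edge, whose weight vanishes at $r_x=0$, so again $m(\alpha)=0$. If $\alpha=0$ and $x=*$, then $m(0)$ is by Lemma~\ref{L:ES} the density of the initial law $\nu$ of the process.

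Let $T(\xi,\cdot)$ be the expected occupation measure before the first transition, starting from $\xi$. Let $K(\xi,\cdot)$ be the sub-probability law of the state just after that transition, and let $\mathcal I=I\,d\xi$. The limit of \eqref{e:duhamel} as $s_0\downarrow\alpha$ is the first of the identities
\begin{equation}\label{e:renewal}
m\,d\xi=(\nu+\mathcal I)T,\qquad\mathcal I=(\nu+\mathcal I)K ,
\end{equation}
and the second follows by applying the kernel of rates to the first. Iterating gives $\mathcal I=\sum_{j=1}^{n}\nu K^j+\mathcal IK^n$.

The measure $\mathcal I$ is finite on each set $\{|r|_1\le M\}$, so $\mathcal IK^n$ decreases to a measure $\mathcal J$. Let $f=(M-|r|_1)^+$. Since $|r|_1$ increases strictly between transitions, $Kf\le f$, with strict inequality where $f>0$. On the other hand,
\[
\mathcal J(Kf)=\lim_n\mathcal IK^{n+1}(f)=\mathcal J(f)<\infty .
\]
Hence $\mathcal J(f>0)=0$ for every $M$, and $\mathcal I=\sum_{j\ge1}\nu K^j$. The expected number of transitions made while $|r|_1\le M$ is thus $\mathcal I(|r|_1\le M)<\infty$, which excludes explosion. The occupation measure is $\sum_{j\ge0}\nu K^jT$, and this equals $m\,d\xi$ by \eqref{e:renewal}.
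\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
While the walk is at $*$, one has $d\theta=dr_*$. Restricting \eqref{e:occ} to $x=*$ and using Lemma~\ref{L:ES}, we get for $F\geq0$
\[
\int_0^\infty E\big[F(\omega_{\tau_{a^2/2}},r_{\tau_{a^2/2}});\,\tau_{a^2/2}<\infty\big]\,da=\int_0^\infty Q_a^G\big[F(\omega,|\psi|)\big]\,da .
\]
Here $F$ may depend on $r_*=a$. So for almost every $u$, the time $\tau_u$ is a.s.\ finite and $(\omega_{\tau_u},r_{\tau_u})$ has the law of $(\omega,|\psi|)$ under $Q^G_{\sqrt{2u}}$. Finiteness extends to all $u$ by monotonicity. The identity of laws extends as well, because the state at time $\tau_u$ is right-continuous in $u$ and $Q_a^G$ is weakly continuous in $a$.

The rates do not depend on the signs of $\varphi$. Given the whole process $(X_t,\omega_t,r_t)_{t\ge0}$, the signs of $\varphi$ on the clusters of $\omega_0$ in $\Lambda$ are therefore still independent and uniform. By \eqref{e:cluster}, each cluster of $\omega_{\tau_u}$ not containing $*$ is a cluster of $\omega_0$. Lemma~\ref{L:ES} now identifies the law of $(\psi_{\tau_u},\omega_{\tau_u})$.

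For the converse, the assumption implies that for each $s>0$ the function $a\mapsto\mu_G(|\varphi+a|\le s)$ is non-increasing on $[0,\infty)$. Its derivative is $Z^{-1}(e^{-U(s+a)}-e^{-U(s-a)})$. Hence $U(s-a)\le U(s+a)$ for all $s,a>0$.
\end{proof}

\section{The isomorphism in infinite volume}\label{S:iso}

Let $W^*$ be the space, modulo time-shift, of nearest-neighbor paths $\gamma:\R\to\Z^d$ that make finitely many jumps in bounded intervals and satisfy $|\gamma(t)|\to\infty$ as $t\to\pm\infty$. A \emph{cloud} is a point measure $\eta=\sum_i\delta_{(\gamma_i,u_i)}$ on $W^*\times(0,\infty)$ such that, for every $u$, each site is visited by finitely many trajectories with label $u_i\le u$. Its occupation field is
\[
\cL^u_x=\sum_{i:\,u_i\le u}\int_\R1\{\gamma_i(t)=x\}\,dt .
\]
For $r\in(0,\infty)^{\Z^d}$, let $E_{x,\omega,r}$ denote expectation for the process on $\Z^d$ with rates \eqref{e:rates} and $r_t^2=r^2+2\ell_t$, started from $(x,\omega,r)$ and run up to its possible explosion.

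\begin{thm}[Isomorphism theorem]\label{T:main}
Let $d\ge3$, assume \eqref{e:U}, and let $\mu$ be as in \eqref{e:mu}. There is a translation invariant probability measure $\P$ governing a field $\varphi$, a cloud $\eta$ and an increasing family of edge sets $(\omega^u)_{u\ge0}$, such that $(\varphi,\omega^0)\sim Q_0$ and the following hold for all $u>0$.
\begin{enumerate}
\item[\textnormal{(i)}] The identity in law \eqref{e:RK} holds.
\item[\textnormal{(ii)}] The set $\omega^u$ contains every edge crossed by a trajectory with label at most $u$. Let
\[
\psi^u_x=\begin{cases}\sqrt{\varphi_x^2+2\cL_x^u}&\text{if }x\lra\infty\text{ in }\omega^u,\\ \varphi_x&\text{otherwise.}\end{cases}
\]
Then $(\psi^u,\omega^u)\sim Q_{\sqrt{2u}}$. In particular $\psi^u-\sqrt{2u}$ has law $\mu$.
\item[\textnormal{(iii)}] For $x\in\Z^d$ and measurable $F\ge0$ on forward paths,
\begin{equation}\label{e:palm}
\begin{split}
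&\E\Big[\sum_{i:\,u_i\le u}\int_\R1\{\gamma_i(t)=x\}F(\gamma_i(t+\cdot))\,dt\Big]\\
&\qquad\qquad=\int_0^{\sqrt{2u}}Q_a\Big[|\psi_x|\,1\{x\lra\infty\}\,E_{x,\omega,|\psi|}[F(X)]\Big]\,da .
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1)] Formula \eqref{e:palm} describes the intensity of the cloud, and says that its trajectories follow the rates \eqref{e:rates}. For quadratic $U$ its right-hand side is $u$ times the expectation of $F$ for simple random walk, as for random interlacements.
\item[(2)] Comparing (i) with \eqref{e:DR}, one finds for $U$ and $V$ as in \cite{DR} that
\[
\E_u^V\big[e^{\langle V,\cL\rangle}\big]=\E\big[e^{\langle V,\cL^u\rangle}\,e^{\frac12\langle V,\varphi^2\rangle}\big]\big/\,\E\big[e^{\frac12\langle V,\varphi^2\rangle}\big].
\]
Thus all the functionals of \cite{DR} come from the single coupling $\P$, by tilting the initial field.
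\item[(3)] The measure $\P$ is obtained as a subsequential limit. We do not prove that this limit is unique, or that distinct trajectories have distinct labels.
\end{enumerate}
\end{rmk}

\begin{proof}
\emph{Step 1: compactness.} Run the process of Section~\ref{S:walk} on $G_n$. For a site $x$ and $j\ge1$, let $v=(x,j)$ denote the $j$-th visit to $x$, that is, the $j$-th maximal time interval spent there. We record:
\begin{itemize}
\item its label $u_v$, which is the value of $\ell(*)$ during the visit, and its duration $h_v$;
\item its predecessor and successor, each of which is either $*$ or a visit to a neighbor of $x$;
\item for every edge $e$ of $G_n$, the value $u_e$ of $\ell(*)$ when $e$ opens, with $u_e=0$ if $e\in\omega_0$.
\end{itemize}
Events that never occur get label $\infty$. We regard labels and durations as elements of $[0,\infty]$, and the discrete entries as elements of one-point compactifications. Together with $(\varphi,\omega_0)$, these data are tight and translation invariant. We pass to a subsequence and, by Skorokhod's theorem, assume that they converge almost surely. We denote by $\P$ the law of the limit and keep the same letters for it, writing $\omega^0$ for the limit of $\omega_0$.

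\emph{Step 2: the trajectories.} We claim that $\P$-a.s., for all $x$ and $v$,
\begin{equation}\label{e:good}
\lim_{j\to\infty}u_{(x,j)}=\infty,\qquad 0<h_v<\infty\ \text{ if }u_v<\infty,\qquad u_{\{x,*\}}=\infty .
\end{equation}
The last claim follows from Theorem~\ref{T:finite} and \eqref{e:ghost}. For the other two, fix $x$ and $u$, and consider on $G_n$ the event that
\[
M^{-1}\le r_0(z)\le r_{\tau_u}(z)\le M\quad\text{whenever }|z-x|\le1 .
\]
By Theorem~\ref{T:finite}, Lemma~\ref{L:mu} and $\mu(\varphi_0=0)=0$, its probability tends to one as $n\to\infty$ and then $M\to\infty$. The rates on lattice edges are continuous on $[M^{-1},M]^2$, since $A_e>B_e$ there, and the walk jumps to $*$ at rate $\varepsilon_n$. So while the heights near $x$ lie in $[M^{-1},M]$, the walk leaves $x$ at rate at most some $C_M$. On the above event, the departures from $x$ up to time $\tau_u$, recorded on the scale of local time at $x$, can therefore be embedded in a Poisson process of rate $C_M$ on $[0,M^2/2]$. Hence the number of visits to $x$ with label at most $u$ is tight, and so are their durations and inverse durations. This proves \eqref{e:good}.

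Let $v$ be a visit with $u_v<\infty$ in the limit. An edge is open once it has been crossed, so by \eqref{e:good}, for large $n$ neither the predecessor nor the successor of $v$ is $*$. They have the same label as $v$, and $u_{(y,j)}$ is non-decreasing in $j$. By \eqref{e:good} their indices stay bounded, so they are eventually constant in $n$.

The visits with finite label thus split into bi-infinite nearest-neighbor chains, each with a constant label and positive holding times. Along a chain, the visits to a given site have strictly increasing indices, so there are finitely many of them. These chains form $\eta$. In Steps 3 and 4 we check that their labels are positive and that their lifetimes are infinite in both directions.

Let $\omega^u=\{e:u_e\le u\}$ for $u>0$. This set contains the edges crossed by chains with label at most $u$. The argument just used for successors also shows that
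\begin{equation}\label{e:new}
\text{each edge of $\omega^u\setminus\omega^0$ has an endpoint on a chain with label at most $u$.}
\end{equation}

\emph{Step 3: proof of \textnormal{(i)} and \textnormal{(ii)}.} By Lemma~\ref{L:finite}, the clusters of $\omega^0$ are finite. Since chains are infinite, \eqref{e:new} shows that $x\lra\infty$ in $\omega^u$ if and only if the $\omega^0$-cluster of $x$ is incident to an edge of $\omega^u\setminus\omega^0$. This is the criterion \eqref{e:cluster}, and it involves finitely many edges.

Call $u>0$ regular if it a.s.\ differs from every label. All but countably many $u$ are regular. For such $u$, the criterion above and \eqref{e:good} show that $(\psi_{\tau_u},\omega_{\tau_u},\ell_{\tau_u})$ converges a.s., coordinate by coordinate, to $(\psi^u,\omega^u,\cL^u)$. Theorem~\ref{T:finite} gives (ii) for regular $u$. It follows for all $u$, since each coordinate of $(\psi^u,\omega^u)$ is right-continuous in $u$.

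The field $\cL^u$ vanishes on the finite clusters of $\omega^u$. Hence $\frac12(\psi^u)^2=\frac12\varphi^2+\cL^u$, which gives (i). In particular $\E[\cL_x^u]=u$. Letting $u\downarrow0$, we see that no chain has label $0$.

\emph{Step 4: infinite lifetimes.} We first bound the expected number of jumps across a lattice edge $e=\{x,y\}$ of $G_n$ up to time $\tau_u$. At most one of them occurs while $e$ is closed. By \eqref{e:occ}, the expected number of the others is the integral of their flux over $\{r_*\le\sqrt{2u}\}$, summed over $\omega'$. In the notation of \eqref{e:four}, this flux is
\[
\iota R(r_x+r_y)|D|\le RA\,(r_x+r_y)\kappa(r_x-r_y)+\tfrac12(j_x+j_y)RB\,(r_x+r_y)k .
\]
The second term is half the flux of the transitions that open $e$, so it contributes at most $\frac12$. In the first term, $RA$ is the density under $Q_{r_*}^{G_n}$ of $(|\psi|,\omega\setminus\{e\})$ on the event $\psi_x\psi_y>0$. It therefore contributes at most
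\[
\int_0^{\sqrt{2u}}Q_a^{G_n}\big[(|\psi_x|+|\psi_y|)\,\kappa(\psi_x-\psi_y)\big]\,da,
\]
which is bounded in $n$ by \eqref{e:U} and Lemma~\ref{L:mu}. By Fatou's lemma, the number of visits to $0$ with label at most $u$ has finite mean under $\P$.

To each such visit, attach the bi-infinite sequence of holding times of its chain, indexed from that visit. The intensity measure of these sequences is finite. It is also invariant under the shift of sequences, because $\P$ is translation invariant and the successor map is a translation equivariant bijection. The holding times are positive, so by Poincar\'e recurrence their sums diverge in both directions. Thus $\eta$ is a cloud.

\emph{Step 5: proof of \textnormal{(iii)}.} Let $u$ be regular, and let $F$ be a continuous compactly supported function of the first $j$ steps and holding times. On $G_n$, set $F=0$ if one of these steps goes to $*$. Let $f_n(\omega,r)$ be the expectation of $F$ on $G_n$ starting from $(x,\omega,r)$, and let $f(\omega,r)=E_{x,\omega,r}[F]$. By \eqref{e:occ} with $dt=r_x\,d\theta$, the Markov property and Lemma~\ref{L:ES},
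\begin{equation}\label{e:palmn}
\begin{split}
E\Big[\int_0^{\tau_u}1\{X_t=x\}F(X_{t+\cdot})\,dt\Big]&=\int_0^{\sqrt{2u}}Q_a^{G_n}\big[|\psi_x|1\{x\lra *\}f_n(\omega,|\psi|)\big]\,da\\
&=\int_0^{\sqrt{2u}}Q_a^{G_n}\big[\psi_x\,f_n(\omega,|\psi|)\big]\,da .
\end{split}
\end{equation}
The variable on the left converges a.s.\ to its analogue in \eqref{e:palm}. It is bounded by $\|F\|_\infty\ell_{\tau_u}(x)$, which converges in $L^1$ by Scheff\'e's lemma, since $\ell_{\tau_u}(x)$ and $\cL^u_x$ both have mean $u$. So the expectations converge.

For the walk away from $*$, the edges at $*$ amount to killing at rate $\varepsilon_n$, so $f_n\to f$ uniformly. The function $f$ is bounded and local. It is continuous on $\{r>0\}$, because the rates are continuous and boundedly many transitions precede the $j$-th jump. By Lemma~\ref{L:mu}, the right-hand side of \eqref{e:palmn} converges to $\int_0^{\sqrt{2u}}Q_a[\psi_xf]\,da$. By Lemma~\ref{L:finite}(i), finite clusters do not contribute to this expectation, and by (ii), $\psi>0$ on infinite clusters. This proves \eqref{e:palm} for our $F$. Both sides of \eqref{e:palm} define measures of total mass $u$, so the identity extends to all $F$, and then to all $u$ by right-continuity.
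\end{proof}

Since Theorem~\ref{T:main} is a coupling, limit theorems can be transferred from the field to the cloud. Let $\delta_N$ equal $N^{-1}$ if $d=3$, $N^{-2}\log N$ if $d=4$, and $N^{-2}$ if $d\ge5$. For $f\in C_0^\infty(\R^d)$, let $f_N(x)=N^{-(d+2)/2}f(x/N)$.

\begin{corollary}[$d\ge3$, \eqref{e:convex}]\label{C:fluct}
Suppose $u_N/\delta_N\to\infty$; for instance, $u_N$ may be constant. Then $(2u_N)^{-1/2}\langle f_N,\cL^{u_N}-u_N\rangle$ differs by $o(1)$ in $L^2(\P)$ from a variable with the law of $\langle f_N,\varphi\rangle$ under $\mu$. It therefore has the same limit in law, namely the continuum free field of Naddaf and Spencer \cite{NS} tested against $f$.
\end{corollary}

\begin{proof}
The field $\varphi'=\psi^{u_N}-\sqrt{2u_N}$ has law $\mu$, and
\[
\cL^{u_N}-u_N=\sqrt{2u_N}\,\varphi'+\tfrac12\big((\varphi')^2-\varphi^2\big).
\]
The last term is centered. By \cite[Lemma 2.3]{DR},
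\[
\operatorname{var}_\mu\langle f_N,\varphi^2\rangle\le C\sum_{x,y}|f_N(x)|\,g(x,y)^2\,|f_N(y)|=O(\delta_N),
\]
and the claim follows.
\end{proof}

We leave open whether, at levels of order $N^{2-d}$, the rescaled cloud converges under $\P$ to Brownian interlacements.

\section{Rigidity}\label{S:rigid}

We now show that the cloud cannot be chosen independent of the field, or Poissonian. Recall that the occupation field of a Poisson cloud has infinitely divisible finite-dimensional marginals, whatever the intensity.

\begin{thm}[Rigidity]\label{T:rigid}
Let $d\ge3$, assume \eqref{e:U}, and let $\varphi\sim\mu$. Consider, for a random field $L$, the identity
\begin{equation}\label{e:L}
\tfrac12\varphi^2+L\ \law\ \tfrac12(\varphi+\sqrt{2u})^2 .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[\textnormal{(a)}] $U''$ is constant.
\item[\textnormal{(b)}] For some $u>0$, \eqref{e:L} holds with a field $L$ independent of $\varphi$.
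\item[\textnormal{(c)}] For an unbounded set of $u$, \eqref{e:L} holds with a field $L=L^u$, coupled arbitrarily to $\varphi$, whose finite-dimensional marginals are infinitely divisible.
\end{enumerate}
\end{thm}

We normalize $U(0)=0$, so that $0\le U(t)\le C(1+|t|)^{p+2}$. For $\zeta=(\zeta_y)_{|y|=1}$, let $\pi_\zeta$ be the one-site Gibbs kernel, with density proportional to $\exp\{-\sum_yU(t-\zeta_y)\}$. It depends continuously on $\zeta$.

\begin{lem}\label{L:gauss}
Let $(\chi_z)_{|z|\le1}$ be a centered Gaussian vector such that, given $(\chi_y)_{|y|=1}=\zeta$, the law of $\chi_0$ is $\pi_\zeta$. Then $U''$ is constant.
\end{lem}

\begin{proof}
The conditional law is Gaussian, so $t\mapsto\sum_yU''(t-\zeta_y)$ is constant for almost every $\zeta$. The set of $\zeta$ with this property is closed, and the support of a centered Gaussian vector contains $0$. Take $\zeta=0$.
\end{proof}

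For the next two lemmas we assume (b) and let $a=\sqrt{2u}$. Since $\varphi_x$ has a positive density and is independent of $L$, we have $L\ge0$. By \eqref{e:L}, the Laplace functional of $L$ is a ratio of two translation invariant ones, so the law of $L$ is translation invariant. Moreover $L_x$ has mean $u$ and moments of all orders. Let $S^n$ be the sum of $n$ independent copies of $L$, independent of $\varphi$, and set
\[
Y^n=\tfrac12\varphi^2+S^n .
\]
We write $\Ent(\cdot\,|\,\cdot)$ for the relative entropy between the laws of two random vectors, and $\mathsf h$ for differential entropy. Let $\partial$ be the inner boundary of $B_N$. Constants $C_n$ do not depend on $N$.

\begin{lem}\label{L:boundary}
If a random vector $\psi\in\R^\partial$ satisfies $\frac12\psi^2\law Y^n_\partial$, then $\Ent(\psi\,|\,\varphi_\partial)\le C_n|\partial|$.
\end{lem}

\begin{proof}
Let $\varrho$ be the density of $\varphi_\partial$, so that $\Ent(\psi\,|\,\varphi_\partial)=-\mathsf h(\psi)-E[\log\varrho(\psi)]$. By the DLR equations, $\varrho$ is the $\mu$-average of the Gibbs densities on $\partial$ given the field elsewhere. Every site of $\partial$ has a neighbor outside $B_N$, so the corresponding partition functions are at most $(\int e^{-U})^{|\partial|}$. Jensen's inequality gives $-\log\varrho(z)\le C\sum_{x\in\partial}(1+|z_x|)^{p+2}$. Hence $-E[\log\varrho(\psi)]\le C_n|\partial|$.

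It remains to bound $\mathsf h(\psi)$ from below. The conditional density of $\varphi_0$ given all other coordinates is at most $e^\Xi$, where $\Xi=C\sum_{|y|=1}(1+|\varphi_y|)^{p+2}$ is integrable. By the chain rule, $\mathsf h(\varphi_\partial)\ge-C|\partial|$. The same bound gives
\[
E\big[(\log|\varphi_0|)^-\big]\le E\int_0^\infty(1\wedge2e^{\Xi-s})\,ds\le C .
\]
The vector $|\psi|$ has the law of $\sqrt{2Y^n_\partial}$. Given $S^n$, the latter is the image of $|\varphi_\partial|$ under an injective map with Jacobian $\prod_x|\varphi_x|/\sqrt{2Y_x^n}$. Conditioning reduces entropy, and the signs carry entropy between $0$ and $|\partial|\log2$. Therefore
\[
\mathsf h(\psi)\ge\mathsf h(|\psi|)\ge\mathsf h(\varphi_\partial)-|\partial|\log2+\sum_{x\in\partial}E\Big[\log\frac{|\varphi_x|}{\sqrt{2Y^n_x}}\Big]\ge-C_n|\partial| . \qedhere
\]
\end{proof}

The next lemma is the main step. It lifts $Y^n$ to a signed field whose relative entropy is of surface order.

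\begin{lem}\label{L:entropy}
For all $n\ge0$ and $N\ge1$, there is a random vector $\psi^n\in\R^{B_N}$ such that
\[
\tfrac12(\psi^n)^2\law Y^n_{B_N},\qquad\Ent(\psi^n\,|\,\varphi_{B_N})\le C_nN^{d-1}.
\]
\end{lem}

\begin{proof}
Define a Markov kernel on $\R^{B_N}$ as follows. Given $z$, form $\sqrt{z^2+2L}$ with an independent copy of $L$. Then attach signs, using the conditional law of the signs of $(\varphi+a)_{B_N}$ given its absolute values. By \eqref{e:L}, this kernel maps the law of $\varphi_{B_N}$ to that of $(\varphi+a)_{B_N}$.

Let $\psi^0=\varphi_{B_N}$, and let $\psi^{n+1}$ be the image of $\psi^n$ under the kernel. The squares have the required law, and the data processing inequality gives
\[
\Ent\big(\psi^{n+1}\,|\,(\varphi+a)_{B_N}\big)\le\Ent(\psi^n\,|\,\varphi_{B_N}).
\]
The fields $\varphi$ and $\varphi+a$ satisfy the same DLR equations. They therefore have the same conditional law on $B_N\setminus\partial$ given their values on $\partial$. Applying the chain rule to both reference laws, we get
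\[
\Ent(\psi^{n+1}\,|\,\varphi_{B_N})\le\Ent(\psi^{n+1}_\partial\,|\,\varphi_\partial)+\Ent\big(\psi^{n+1}\,|\,(\varphi+a)_{B_N}\big).
\]
Lemma~\ref{L:boundary} and induction on $n$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Sznitman's theorem \cite{Sz12} shows that (a) implies (b) and (c).

\emph{\textnormal{(b)} implies \textnormal{(a)}.} Let $\Gamma$ be the set of even sites of $B_N\setminus\partial$. For $x\in\Gamma$, let $\epsilon_x$ be the relative entropy of $(\psi^n_{x+z})_{|z|\le1}$ with respect to the vector obtained from it by resampling the central coordinate from the kernel $\pi$. Under $\mu$, given the coordinates in $B_N\setminus\Gamma$, those in $\Gamma$ are independent and distributed according to $\pi$. The chain rule, superadditivity of relative entropy with respect to a product measure, and data processing give
\[
\sum_{x\in\Gamma}\epsilon_x\le\Ent(\psi^n\,|\,\varphi_{B_N})\le C_nN^{d-1}.
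\]
For each $n\geq1$, we can thus choose $N$ and $x$ with $\epsilon_x\le1/n$. Let $\zeta^n=(\psi^n_{x+z})_{|z|\le1}$. By translation invariance, $\frac12(\zeta^n)^2$ has the law of $(Y^n_z)_{|z|\le1}$. Since $E[L_z]=a^2/2$, the central limit theorem gives
\begin{equation}\label{e:clt}
\big(|\zeta_z^n|-a\sqrt n\big)_{|z|\le1}\law\Big(\frac{2(Y^n_z-nu)}{\sqrt{2Y_z^n}+a\sqrt n}\Big)_{|z|\le1}\ \Longrightarrow\ \chi,
\end{equation}
where $\chi$ is a centered Gaussian vector. By Pinsker's inequality, resampling $\zeta^n_0$ from $\pi$ changes the law of $\zeta^n$ by $o(1)$ in total variation. We may therefore assume that the conditional law of $\zeta_0^n$ is exactly $\pi$, while keeping the convergence in \eqref{e:clt}.

We claim that all coordinates of $\zeta^n$ have the same sign, with probability tending to one. Fix $M$. Suppose that $\big||\zeta_y|-a\sqrt n\big|\le M$ for all $|y|=1$, and that some $\zeta_y$ is negative. By \eqref{e:U}, for large $n$,
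\[
\sum_{|y|=1}U'(t-\zeta_y)\ge2c_1a\sqrt n-C_M\qquad\text{whenever }|t-a\sqrt n|\le M+1 .
\]
Comparing the density of $\pi_\zeta$ at $t$ and at $t-1$, we get
\[
\pi_\zeta\big([a\sqrt n-M,a\sqrt n+M]\big)\le e^{C_M-2c_1a\sqrt n}.
\]
The same holds with all signs reversed. By \eqref{e:clt}, the claim follows on letting $n\to\infty$ and then $M\to\infty$.

The kernel $\pi$ is continuous, and it commutes with global shifts and with the global change of sign. Hence the limit $\chi$ satisfies the hypothesis of Lemma~\ref{L:gauss}, and (a) follows.

\emph{\textnormal{(c)} implies \textnormal{(a)}.} By \eqref{e:L},
\[
\frac{L^u-u}{\sqrt{2u}}+\frac{\varphi^2}{2\sqrt{2u}}\ \law\ \varphi+\frac{\varphi^2}{2\sqrt{2u}} .
\]
So $(L^u-u)/\sqrt{2u}$ converges in law to $\varphi$ as $u\to\infty$ along the given set. Infinite divisibility is preserved under weak limits. Hence $\langle V,\varphi\rangle$ is infinitely divisible for every finitely supported $V$. It is centered, and by Lemma~\ref{L:mu} its log-Laplace transform is finite and $O(t^2)$ as $|t|\to\infty$. By the L\'evy-Khintchine formula \cite[Theorem 25.17]{Sa}, this transform equals
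\[
\tfrac12\sigma^2t^2+\int(e^{tz}-1-tz)\,\Pi(dz),\qquad t\in\R,
\]
which grows exponentially in at least one direction unless $\Pi=0$. So $\varphi$ is Gaussian, and Lemma~\ref{L:gauss} applies with $\chi=\varphi$.
\end{proof}

\end{document}
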